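\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{On the non-existence and persistence of waves in a delayed
reaction-diffusion equation: a proof by Gaussian touching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

The subject of this note is the behaviour at infinity of positive travelling waves of the equation
\begin{equation}\label{main}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+\int_\R K(x-y)g(u(t-h,y))\,dy,\qquad u\ge0,
\end{equation}
a standard model of a population with birth function $g$ and maturation delay $h\ge0$. The kernel need not be even, and is subject only to
\begin{equation}\label{ker}
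K\ge0,\qquad \int_\R K(s)\,ds=1,\qquad
\int_\R K(s)e^{\lambda s}ds<\infty\quad\text{for every }\lambda\in\R .
\end{equation}

By a \emph{wave} we mean a positive bounded classical solution $u=\phi(x+ct)$. It is a \emph{semi-wavefront} if $\phi(-\infty)=0$, a \emph{pulse} if $\phi(-\infty)=\phi(+\infty)=0$, and it is \emph{persistent} if $\liminf_{t\to+\infty}\phi(t)>0$.

The principal result of E.~Trofimchuk, Alvarado and S.~Trofimchuk \cite[Theorem 1]{TAT} says that slow waves cannot approach zero at $-\infty$, that fast waves are persistent, and that moving pulses do not exist. We give a short proof of it under the original hypotheses. The idea is to touch the profile from below by a wide Gaussian and to evaluate the equation at the point of contact.

The theorem is stated in Subsection 1.1, and Section 2 contains its entire proof. Subsections 1.2 and 1.3 state two further results of \cite{TAT} which the method also yields. They are proved in Sections 3 and 4. The existence theorems of \cite{TAT} are not treated here.

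\medskip
\noindent{\bf 1.1 Critical speeds, persistence and absence of pulses.}
As in \cite{TAT}, the first theorem is stated for the wider class
\begin{equation}\label{gen}
u_t=u_{xx}-qu+F(u,\mathcal K_1u,\dots,\mathcal K_mu),\qquad
(\mathcal K_ju)(t,x)=\int_\R K_j(x-y)f_j(u(t-h,y))\,dy .
\end{equation}
Each $K_j$ satisfies (\ref{ker}). The functions $F=F(s_0,\dots,s_m):\R_+^{m+1}\to\R_+$ and $f_j:\R_+\to\R_+$ are continuous, vanish at the origin and are differentiable there. Furthermore,
\[
F_{s_0}(0)=0,\qquad F_{s_j}(0),\,f_j'(0)\ge0\quad(1\le j\le m),\qquad
p:=\sum_{j=1}^mF_{s_j}(0)f_j'(0)>q>0 .
\]
Equation (\ref{main}) corresponds to $m=q=1$, $F=s_1$, $f_1=g$.

Put $k_j(r)=K_j(r-ch)$ and $k=p^{-1}\sum_{j}F_{s_j}(0)f_j'(0)k_j$. These kernels also satisfy (\ref{ker}). The profile of a wave solves
\begin{equation}\label{prof}
\phi''-c\phi'-q\phi+F(\phi,I_1,\dots,I_m)=0,\qquad
I_j(t)=\int_\R k_j(r)f_j(\phi(t-r))\,dr .
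\end{equation}
The characteristic function at the zero equilibrium,
\[
\chi_c(z)=z^2-cz-q+p\int_\R k(r)e^{-zr}dr,\qquad z\in\R,
\]
is convex, and $\chi_c(0)=p-q>0$. The critical speeds are
\begin{align*}
c_*&=\inf\{c>0:\ \chi_c\text{ has a positive zero}\},\\
c_\#&=\sup\bigl(\{0\}\cup\{c>0:\ \chi_c\text{ has a negative zero}\}\bigr).
\end{align*}
The Appendix checks that these are the numbers so denoted in \cite{TAT}.

\begin{thm}\label{T1}
Let $\phi(x+ct)$, $c\in\R$, be a wave of equation (\ref{gen}).
\begin{enumerate}
\item[(a)] If $\liminf_{t\to+\infty}\phi(t)=0$, then $\chi_c$ has a negative zero.
\item[(b)] If $\liminf_{t\to-\infty}\phi(t)=0$, then $\chi_c$ has a positive zero.
\end{enumerate}
In particular, for $0<c<c_*$ we have $\liminf_{t\to-\infty}\phi(t)>0$, so that the wave is not a semi-wavefront. For $c>c_\#$ the wave is persistent. Equation (\ref{gen}) has no pulses of any speed, $c=0$ included.
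\end{thm}

\begin{rem}
Non-existence of slow fronts was first obtained under additional structural assumptions, see \cite{TZ,WLR} and the discussion in \cite{TAT}. The proof in \cite{TAT} passes to a limit of rescaled translates of $\phi$ and expands this limit in eigenfunctions by inverting a Laplace transform. The case $\liminf\phi=0<\limsup\phi$ needs further limiting solutions.

The simplest earlier proof that we know is due to Gomez, Prado and Trofimchuk \cite[Corollary 1]{GPT}, and it has two parts. When $\phi$ tends to zero, it uses \cite[Theorem 2]{AGT}, which follows \cite{DK}: one proves exponential decay and then studies the Laplace transform of $\phi$ at its abscissa of convergence. The case $\liminf\phi=0<\limsup\phi$ is excluded by three successive extractions of limiting solutions \cite[Section 2]{GPT}. That argument applies to a large class of convolution equations which we do not consider, but it is written for a sum of scalar nonlinearities and not for a general $F$. Recent work on non-local systems \cite{CW} also goes through rescaled limits and entire solutions of the linearized problem.

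The proof below needs no integral transform, no compactness of families of functions and no theory of the linearized equation. It also makes no distinction between $\lim\phi=0$ and $\liminf\phi=0$.
\end{rem}

\begin{rem}
The ingredients are classical. Lemma \ref{L1} is a Harnack inequality for a Riccati inequality. A one-sided form of it appears in \cite{TAT}, and bounds on $\phi'/\phi$ are familiar for lattice and non-local waves \cite{CG,ZLW}. Comparison with a small test function placed under the solution goes back at least to \cite{AW}. Minimizing a function plus a small penalty is the device behind Omori's maximum principle \cite{Om}, and touching the logarithm of a solution by a smooth test function is basic to the viscosity approach to fronts \cite{ES}. Our contribution is the observation that, in the form of Lemma \ref{L2}, these devices prove Theorem \ref{T1} directly.
\end{rem}

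\noindent{\bf 1.2 A uniform lower bound.}
For equation (\ref{main}), the lower bound at $+\infty$ can be chosen independently of the wave. We use the following part of the hypothesis in \cite[Subsection 1.2]{TAT}.
\begin{description}
\item[(B)] $g\in C(\R_+,\R_+)$, $g(0)=0$, $1<g'(0)<\infty$, and $g$ has exactly one positive fixed point. There are $0<\zeta_1<\zeta_2$ with $g([\zeta_1,\zeta_2])\subseteq[\zeta_1,\zeta_2]$, $g([0,\zeta_1])\subseteq[0,\zeta_2]$, and $g(s)>s$ on $(0,\zeta_1]$.
\end{description}

\begin{thm}\label{T2}
Under {\bf (B)}, every wave of (\ref{main}) with $c>c_\#$ satisfies
\[
\zeta_1\le\liminf_{t\to+\infty}\phi(t)\le\sup\phi\le\max g([0,\sup\phi]).
\]
\end{thm}

\noindent{\bf 1.3 Oscillation about the positive equilibrium.}
The same touching lemma gives the non-monotonicity theorem of \cite[Subsection 1.5]{TAT}. Here $k(r)=K(r-ch)$.

\begin{thm}\label{T3}
Let $g$ be continuous, $g(\kappa)=\kappa>0$, $g'(\kappa)<0$, and let $K$ have compact support. Suppose that
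\[
\Delta(z)=z^2-cz-1+g'(\kappa)\int_\R k(r)e^{-zr}dr
\]
has no negative zero. If $\phi(x+ct)$ is a non-constant solution of (\ref{main}) with $\phi(+\infty)=\kappa$, then $\phi-\kappa$ takes both signs on every half-line $[T,+\infty)$.
\end{thm}

For $c>0$, the characteristic equation used in \cite{TAT} is $\Delta(z/c)=0$, so the two hypotheses agree.

\section{Proof of Theorem \ref{T1}}

\begin{lem}\label{L1}
If $\phi\in C^2(\R)$ is positive and $\phi''-c\phi'-q\phi\le0$, then there is $L>0$ such that
\begin{equation}\label{har}
e^{-L|r|}\le\frac{\phi(t-r)}{\phi(t)}\le e^{L|r|},\qquad t,r\in\R .
\end{equation}
\end{lem}

\begin{proof}
The function $v=\phi'/\phi$ satisfies $v'\le q+cv-v^2$. Choose $L>0$ so that the right-hand side is at most $-v^2/2$ for $|v|\ge L$. Wherever $|v|\ge L$, we then have $v'<0$ and $(1/v)'\ge1/2$.

If $v(t_0)<-L$, then $v<-L$ on $[t_0,+\infty)$. On this half-line $1/v$ is negative and has slope at least $1/2$, which is impossible. If $v(t_0)>L$, then $v>L$ on $(-\infty,t_0]$. There $1/v$ is positive and has slope at least $1/2$, which is also impossible. Hence $|(\ln\phi)'|\le L$.
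\end{proof}

The next lemma involves no equation. It finds points at which a function dominates an exponential in the limit.

\begin{lem}\label{L2}
Let $y\in C^2([0,+\infty))$ satisfy $y(t)\ge Ae^{-Nt}$ for some $A,N>0$, and let $\liminf_{t\to+\infty}y(t)=0$. Then there are $z\le0$ and $t_n\to+\infty$ such that $y(t_n)\to0$ and, for every $r\in\R$,
\begin{equation}\label{touch}
\lim_{n\to\infty}\frac{y'(t_n)}{y(t_n)}=z,\qquad
\liminf_{n\to\infty}\frac{y''(t_n)}{y(t_n)}\ge z^2,\qquad
\liminf_{n\to\infty}\frac{y(t_n-r)}{y(t_n)}\ge e^{-zr}.
\end{equation}
\end{lem}

\begin{proof}
The function
\[
W_n(t):=\ln y(t)+t^2/n\ \ge\ \ln A-Nt+t^2/n
\]
attains its minimum over $[0,+\infty)$ at some point $t_n$. For every fixed $t$ we have $\limsup_nW_n(t_n)\le\ln y(t)$, and so $W_n(t_n)\to-\infty$. Since $\ln A-Nt_n\le\ln y(t_n)\le W_n(t_n)$, it follows that $y(t_n)\to0$ and $t_n\to+\infty$.

For large $n$, the inequality $W_n(t_n)<\ln A$ gives $0<t_n<Nn$. Thus $z_n:=-2t_n/n$ lies in $(-2N,0)$. The relations $W_n'(t_n)=0$, $W_n''(t_n)\ge0$ and $W_n(t_n-r)\ge W_n(t_n)$, $r\le t_n$, read
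\[
\frac{y'(t_n)}{y(t_n)}=z_n,\qquad
\frac{y''(t_n)}{y(t_n)}\ge z_n^2-\frac2n,\qquad
\frac{y(t_n-r)}{y(t_n)}\ge e^{-z_nr-r^2/n}.
\]
It remains to take a subsequence along which $z_n$ converges.
\end{proof}

\noindent{\bf Case (a).}
Since $F\ge0$, the profile $\phi$ satisfies (\ref{har}). Hence Lemma \ref{L2} applies to $y=\phi$ and provides $z\le0$ and $t_n$.

Write $f_j(s)=a_j(s)s$, where $a_j\ge0$ is continuous and $a_j(0)=f_j'(0)$. Then
\[
\frac{I_j(t_n)}{\phi(t_n)}=\int_\R k_j(r)\,a_j(\phi(t_n-r))\,
\frac{\phi(t_n-r)}{\phi(t_n)}\,dr .
\]
These quotients are bounded, by (\ref{ker}), (\ref{har}) and the boundedness of $a_j$ on $[0,\sup\phi]$. Moreover, (\ref{har}) gives $\phi(t_n-r)\to0$ for each $r$. Therefore Fatou's lemma and (\ref{touch}) yield
\begin{equation}\label{fat}
\liminf_{n\to\infty}\frac{I_j(t_n)}{\phi(t_n)}\ge f_j'(0)\int_\R k_j(r)e^{-zr}dr .
\end{equation}

At $t=t_n$, all arguments of $F$ in (\ref{prof}) are $O(\phi(t_n))$, and $\phi(t_n)\to0$. Divide (\ref{prof}) by $\phi(t_n)$ and use the differentiability of $F$ at the origin:
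\[
0=\frac{\phi''(t_n)}{\phi(t_n)}-c\,\frac{\phi'(t_n)}{\phi(t_n)}-q
+\sum_{j=1}^mF_{s_j}(0)\frac{I_j(t_n)}{\phi(t_n)}+o(1).
\]
By (\ref{touch}) and (\ref{fat}), the lower limit of the right-hand side is at least $\chi_c(z)$. Thus $\chi_c(z)\le0<\chi_c(0)$, and $\chi_c$ vanishes somewhere in $[z,0)$.

\medskip
\noindent{\bf Case (b).}
The function $\phi(-t)$ solves (\ref{prof}) with $-c$ in place of $c$ and with the kernels $k_j(-r)$, which satisfy (\ref{ker}). The corresponding characteristic function is $\chi_c(-z)$. Case (a) used only property (\ref{ker}) of the kernels, so it applies and gives (b).

\medskip
The assertions about $c_*$ and $c_\#$ now follow from their definitions. A pulse would produce zeros of $\chi_c$ on both sides of the origin. This is impossible, because $\chi_c$ is convex and $\chi_c(0)>0$. \qed

\section{Proof of Theorem \ref{T2}}

We follow the interval argument of \cite[Section 4]{TAT}, with Fatou's lemma in place of limiting solutions.

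Let $\lambda<0<\mu$ be the roots of $z^2-cz-1$, and put $\Gamma(t)=\min\{e^{\lambda t},e^{\mu t}\}/(\mu-\lambda)$. Then $\int_\R\Gamma=1$, and $\Gamma*H$ is the only bounded solution of $y''-cy'-y+H=0$ when $H$ is bounded and continuous. Hence $\phi=(\Gamma*k)*g(\phi)$, where $\Gamma*k$ is a probability density. This gives the upper bound for $\sup\phi$.

Let $l$ and $M$ be the lower and upper limits of $\phi$ at $+\infty$. Fatou's lemma, applied to the same identity, gives
\begin{equation}\label{int}
\min g([l,M])\le l,\qquad M\le\max g([l,M]).
\end{equation}
By Theorem \ref{T1}, $l>0$. Suppose that $l<\zeta_1$, and choose $s\in[l,M]$ with $g(s)\le l$. By {\bf (B)}, $s$ belongs neither to $(0,\zeta_1]$ nor to $[\zeta_1,\zeta_2]$. So $\zeta_2<s\le M$ and $g(s)<s$.

The only positive fixed point of $g$ lies in the invariant interval $[\zeta_1,\zeta_2]$. Hence $g(u)<u$ for all $u>\zeta_2$. Since also $g\le\zeta_2<M$ on $[0,\zeta_2]$, we get $g<M$ on $[0,M]$. This contradicts (\ref{int}). \qed

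\section{Proof of Theorem \ref{T3}}

Put $b=-g'(\kappa)>0$ and let $\supp k\subseteq[-R,R]$. Since $\Delta(0)<0$, the hypothesis means that $\Delta<0$ on $(-\infty,0]$. If $k$ vanished a.e.\ on $(0,+\infty)$, we would have $\Delta(-\infty)=+\infty$. Hence $\omega:=\int_{3\rho}^Rk(r)\,dr>0$ for some $\rho\in(0,R/3)$.

Suppose that, for one choice of sign, $y=\pm(\phi-\kappa)$ is non-negative for all large $t$. We have
\begin{equation}\label{yeq}
y''-cy'-y=H:=k*(\beta y),
\end{equation}
where $\beta=(\kappa-g(\phi))/(\phi-\kappa)$ at points with $\phi\ne\kappa$, and $\beta=b$ elsewhere. The function $\beta$ is continuous and $\beta(+\infty)=b$. After a translation, $y\ge0$ and $\beta\ge b/2$ on $[-2R,+\infty)$.

\medskip
\noindent\emph{Claim I: $y$ is not eventually zero.}
As in \cite{TAT}, we use Titchmarsh's convolution theorem \cite{Ti}: if two locally integrable functions on $\R$ have non-empty supports that are bounded above, then the supremum of the support of their convolution is the sum of the suprema of their supports.

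Suppose that $\tau=\sup\supp y$ is finite. Then $\beta(\tau)=b$, so $\sup\supp(\beta y)=\tau$, and hence $\sup\supp H\ge\tau+3\rho$. But (\ref{yeq}) shows that $H=0$ on $(\tau,+\infty)$, a contradiction.

\medskip
\noindent\emph{Claim II: $y(t)\ge Ae^{-Nt}$ on $[0,+\infty)$ for some $A,N>0$.}
With $\lambda,\mu$ as in Section 3, the function $Y=y'-\lambda y$ solves $Y'=\mu Y+H$. Since $y$ and $H$ are bounded at $+\infty$, the term $e^{\mu t}$ is absent from $Y$, and
\begin{equation}\label{rep}
\lambda y(t)-y'(t)=\int_0^\infty\!\!\int_{-R}^R e^{-\mu u}k(r)\,(\beta y)(t+u-r)\,dr\,du .
\end{equation}
For $t\ge-R$ the integrand is non-negative. Thus $y$ is non-increasing on $[-R,+\infty)$, and it is positive there by Claim I.

The following step is standard in oscillation theory, cf.\ \cite{GL}. Keeping only $u\le\rho$ and $r\ge3\rho$ in (\ref{rep}), we find
\[
-y'(t)\ge\theta\,y(t-2\rho),\qquad t\ge0,\qquad \theta:=\tfrac12\,b\,\omega\rho\,e^{-\mu\rho}.
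\]
Integration over $[t,t+\rho]$ gives $y(t)\ge\theta\rho\,y(t-\rho)$ for $t\ge0$. Iterating this inequality proves the claim.

\medskip
Now take $z\le0$ and $t_n$ from Lemma \ref{L2}. Put $t=t_n$ in (\ref{rep}) and divide by $y(t_n)$. Fatou's lemma and (\ref{touch}) give
\[
\lambda-z\ \ge\ b\int_0^\infty\!\!\int_{-R}^R e^{-\mu u}k(r)e^{z(u-r)}dr\,du
=\frac{b}{\mu-z}\int_\R k(r)e^{-zr}dr .
\]
Since $(\lambda-z)(\mu-z)=z^2-cz-1$, this says that $\Delta(z)\ge0$, a contradiction. \qed

\section{Appendix}

The following lemma serves only to match our notation with that of \cite{TAT}.

\begin{lem}\label{L3}
We have $0\le c_\#\le c_*<\infty$. The function $\chi_c$ has exactly two real zeros, both positive, if $c>c_*$. It has exactly two real zeros, both negative, if $0<c<c_\#$. It has no real zeros if $c_\#<c<c_*$.
\end{lem}

\begin{proof}
With $K=p^{-1}\sum_jF_{s_j}(0)f_j'(0)K_j$, we have
\[
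\chi_c(z)=z^2-cz-q+pe^{-chz}\int_\R K(s)e^{-zs}ds .
\]
This function is strictly convex in $z$, positive at $z=0$, and tends to $+\infty$ as $z\to\pm\infty$. It is strictly decreasing in $c$ for $z>0$, and strictly increasing in $c$ for $z<0$. As $\chi_c(1)\to-\infty$ when $c\to+\infty$, the speed $c_*$ is finite.

If $c>c_*$, then $\chi_{c'}$ has a positive zero for some $c'<c$, and $\chi_c$ is negative at that point. So $\chi_c$ has exactly two real zeros, both positive. The case $0<c<c_\#$ is analogous. These two ranges of $c$ cannot overlap, whence $c_\#\le c_*$. The last assertion follows from the definitions.
\end{proof}

The characteristic function of \cite{TAT} is $\psi(z,c^{-2})=\chi_c(z/c)$. The thresholds $\epsilon_0,\epsilon_1$ are defined there by the three configurations of zeros listed in Lemma \ref{L3}. Hence $c_*=\epsilon_0^{-1/2}$ and $c_\#=\epsilon_1^{-1/2}$.

\end{document}
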